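# The Limits of Lifting with the Equality Gadget

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rezende, Meir, Nordström, Pitassi, Robere, and Vinyals (2020) showed that Nullstellensatz degree lifts to deterministic communication complexity through the equality gadget on logarithmically many bits. They left open whether a stronger query measure lifts, and whether one bit of gadget is enough. We resolve both questions for general CNF formulas.

- Parity decision tree depth does not lift. We give explicit 5-CNF formulas whose falsified clause search problem needs parity decision trees of depth $n^{\Omega(1)}$, but has a protocol of cost $O(q\log^2 n+\log^3 n)$ when composed with $q$-bit equality, for every $q$.
- For one-bit equality we find the optimal lifting theorem up to logarithmic factors. Degree $d$ over $\mathbb F_2$ on $n$ variables forces $d^2/2n-1$ bits of communication, and narrow formulas match this bound. In particular, degree $\sqrt{n/\log n}$ over every field is compatible with $O(\log^2 n)$ communication, even for the index gadget with two entries.

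Both separations come from one construction, which turns a promise problem that is easy for protocols and hard for query algorithms into a narrow unsatisfiable formula.

## 1 Introduction

A *lifting theorem* takes a problem that is hard for query algorithms, replaces each input bit by a two-party function $g$ called the gadget, and concludes that the result is hard for communication protocols. Since [RM99, GPW15] this has been a standard source of lower bounds in circuit and proof complexity. There the problem being lifted is usually $\mathrm{Search}(F)$: given an assignment to an unsatisfiable CNF formula $F$, find a falsified clause. This problem is total, and when $F$ is narrow each answer has a short certificate.

Much depends on the gadget. The standard theorems use gadgets that grow with the number of variables [RM99, CFK+21], although constant size suffices for some particular measures and outer problems (see [Pab26] for a recent example). Equality is a delicate case. Loff and Mukhopadhyay [LM19] showed that it does not lift decision tree depth for general relations.

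De Rezende et al. [dRMN+20] proved that equality does lift Nullstellensatz degree. If a $k$-CNF $F$ on $n$ variables has degree $d$ over some field, and $g$ has rank at least $12enk/d$, then $\mathrm{Search}(F)\circ g$ needs $d$ bits of communication. Equality on $O(\log(nk/d))$ bits therefore suffices, and they used this to obtain separations for cutting planes and for monotone real formulas. Their paper raises three questions about the reach of this theorem.

1. Does equality lift parity decision tree depth?
2. Do short certificates make it possible to lift query measures that do not lift for general relations?
3. Does the theorem hold with one-bit equality? This would sharpen the bounds of [EIRS01, HW93] on composed universal relations, which are steps towards the KRW conjecture [KRW95].

We answer the first question negatively, with formulas that also answer the second negatively for ordinary and parity decision trees. For the third we determine the loss up to logarithmic factors.

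### 1.1 Parity Decision Trees Do Not Lift

There is good reason to expect parity decision trees to be the right model. One-bit equality is XOR up to negation, so a protocol can simulate a parity query with two bits. Hatami, Hosseini, and Lovett [HHL18] proved a polynomial converse for all total Boolean functions. Enlarging the gadget can only make the communication problem harder. Nevertheless the converse fails exponentially for narrow formulas, at every gadget size.

**Theorem 1.1.** *There is an explicit family of unsatisfiable 5-CNF formulas $F$ on $n$ variables such that $\mathrm{Search}(F)$ requires parity decision trees of depth $n^{1/8}-1$, while for every $q\ge1$,*
$$\mathsf P^{cc}(\mathrm{Search}(F)\circ \mathrm{EQ}_q)=O(q\log^2 n+\log^3 n).$$

The closest earlier result is due to Podolskii and Sluch [PS24], who showed that the theorem of [HHL18] fails for partial functions. Their example is for the one-bit gadget and does not have short certificates. In Theorem 1.1 every answer is checked by reading five bits.

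### 1.2 A Tight Lifting Theorem for One-Bit Equality

For the one-bit gadget only characteristic two is relevant. Over other fields Tseitin formulas have linear degree [BGIP01], yet they have parity decision trees of logarithmic depth. Over $\mathbb F_2$ we prove the following.

**Theorem 1.2.** *If $F$ is an unsatisfiable CNF on $n$ variables and $d=\mathsf{NS}_{\mathbb F_2}(F)$, then*
$$\mathsf P^{cc}(\mathrm{Search}(F)\circ\mathrm{EQ}_1)\ge \frac{d^2}{2n}-1 .$$

The bound says nothing for $d\le\sqrt n$. Our second separation shows that this is unavoidable, and that the whole curve is correct.

**Theorem 1.3.** *For all large $n$ and all $2\le d\le n/\log^2 n$ there is an explicit unsatisfiable CNF $F$, with at most $n$ variables, $n^{O(1)}$ clauses and width $O(\log n)$, such that $\mathsf{NS}_{\mathbb F}(F)\ge d$ over every field and*
$$\mathsf P^{cc}(\mathrm{Search}(F)\circ g)=O\Big(\log^2 n+\frac{d^2}{n}\log^3 n\Big)$$
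*for every gadget $g$ in which Alice holds a single bit.*

This covers one-bit equality and the index gadget with two entries. Decision tree depth is at least Nullstellensatz degree, so that index gadget does not lift decision trees either.

### 1.3 Overview of Techniques

**Lifting theorem.** As in [Raz90, PR18, dRMN+20], we find a matrix of high rank that has low rank on every rectangle of a protocol. Those works get the drop in rank from the size of the gadget. We get it from the lemma of Croot, Lev, and Pach [CLP17], applied to matrices $p(x+y)$ as in [DE19].

**From promise problems to formulas.** Take a complete binary tree of height $r$ and put a *pool* of variables $z_v$ at each internal node $v$. The formula requires every leaf to make a claim about the pool of one ancestor. A leaf in the left subtree of $v$ may claim that $z_v=0$. A leaf in the right subtree may claim that $z_v$ lies in a subcube of its choice, taken from a family of subcubes that avoid $0$.

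The family is chosen so that a protocol can cheaply test a pool, after which it can refute all claims from one of the two sides. It then follows a single path down the tree. A query algorithm cannot tell $z_v=0$ from the union of the subcubes, so it has to explore both sides. The cost of the protocol grows additively with the height, while the query cost doubles.

**The two tests.** For Theorem 1.1 the test compares integer linear sketches of the two inputs. Parities cannot imitate it, by a Frankl–Wilson argument [FW81] of the kind that Lubetzky and Stav [LS09] used for index coding. For Theorem 1.3 the test separates $0$ from a Hamming ball around the all-ones vector. This is essentially the promise problem of [PS24], and we need a protocol that can also locate the coordinates responsible for its answer.

### 1.4 Organization of This Paper

Section 2 fixes notation. Section 3 proves the lifting theorem. Sections 4 and 5 prove the separations for parity decision trees and for Nullstellensatz degree. Section 6 lists what remains open.

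## 2 Preliminaries

### 2.1 Communication Complexity and Lifted Search Problems

Let $g:\mathcal X\times\mathcal Y\to\{0,1\}$. In $\mathrm{Search}(F)\circ g$, Alice holds $x\in\mathcal X^n$ and Bob holds $y\in\mathcal Y^n$. They must find a clause of $F$ falsified by $z$, where $z_i=g(x_i,y_i)$. We write $\mathsf P^{cc}$ for the deterministic communication complexity, with the output determined by the transcript. We write $\mathrm{PDT}(F)$ for the least depth of a decision tree that solves $\mathrm{Search}(F)$ by querying $\mathbb F_2$-linear forms.

The gadget $\mathrm{EQ}_q$ tests equality of two numbers in $\{0,\dots,2^q-1\}$. Negating all literals of $F$ exchanges $g$ with its negation and preserves both $\mathrm{PDT}(F)$ and Nullstellensatz degree. We therefore work with $\mathrm{NEQ}_q=\neg\mathrm{EQ}_q$, and $\mathrm{NEQ}_1$ is XOR.

The two-entry index gadget is $\mathrm{IND}_2(x,(y_0,y_1))=y_x$. Any gadget $g$ in which Alice holds one bit reduces to $\mathrm{IND}_2$, since Bob can form the pair $(g(0,y),g(1,y))$.

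**Observation 2.1.** *Suppose Alice holds integers $\alpha_1,\dots,\alpha_m$ and Bob holds $\beta_1,\dots,\beta_m$, all of absolute value at most $2^b$. If $\sum_p(\alpha_p+\beta_p)$ is nonzero (respectively, positive), they can find $p$ with $\alpha_p+\beta_p$ nonzero (respectively, positive) using $O((b+\log m)\log m)$ bits.*

They simply halve the range repeatedly, exchanging partial sums.

### 2.2 Nullstellensatz

Encode a clause $C$ by the polynomial $\mathcal E(C)$ that is the product of its negated literals. A Nullstellensatz refutation of $F$ over $\mathbb F$ is an identity
$$\sum_C q_C\,\mathcal E(C)+\sum_i q_i\,(z_i^2-z_i)=1 .$$
Its degree is the largest degree of a summand, and $\mathsf{NS}_{\mathbb F}(F)$ is the least degree of a refutation.

Call a subcube *falsifying* if some clause is false on all of it. For $D:\{0,1\}^n\to\mathbb F$ and a subcube $\pi$, put $D(\pi)=\sum_{z\in\pi}D(z)$. We say that $D$ is a *$d$-design* if $D(\{0,1\}^n)=1$ and $D(\pi)=0$ for every falsifying subcube $\pi$ of codimension at most $d$.

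**Lemma 2.2** ([Bus98]). *$\mathsf{NS}_{\mathbb F}(F)>d$ if and only if $F$ has a $d$-design over $\mathbb F$.*

Indeed, as functions on the cube, the products $q_C\,\mathcal E(C)$ of degree at most $d$ span the same space as the indicators of these subcubes. A design is a linear functional showing that the constant $1$ is outside that space.

## 3 Lifting from One-Bit Equality

In this section we prove Theorem 1.2. Let $p:\mathbb F_2^n\to\mathbb F_2$ be a $(d-1)$-design for $F$, and consider the $2^n\times2^n$ matrix $A(x,y)=p(x+y)$ over $\mathbb F_2$.

**Lemma 3.1.** *The matrix $A$ has rank $2^n$. If $R$ is a rectangle and $C$ is a clause falsified by $x+y$ for all $(x,y)\in R$, then the submatrix of $A$ on $R$ has rank at most $2^{n+1}e^{-d^2/2n}$.*

*Proof.* We have $A^2(x,x')=\sum_y p(x+y)p(y+x')$. For $x=x'$ this is $\sum_z p(z)=1$. For $x\ne x'$ the terms for $y$ and $y+x+x'$ cancel. So $A^2=I$.

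Let $p_C$ be the restriction of $p$ to the subcube falsifying $C$, written as a multilinear polynomial in the variables outside $C$. The coefficient of $\prod_{i\in T}z_i$ in $p_C$ equals $p(\pi)$, where $\pi$ falsifies $C$ and sets all other variables outside $T$ to $0$. This subcube has codimension $n-|T|$, so the coefficient vanishes when $|T|>n-d$. Hence $\deg p_C\le n-d$.

On $R$ we have $A(x,y)=p_C(x+y)$. Each monomial of the expansion of $p_C(x+y)$ has degree at most $(n-d)/2$ in $x$ or in $y$. Grouping the monomials by their low-degree side, as in [CLP17], bounds the rank by
$$2\sum_{j\le (n-d)/2}\binom nj\le 2^{n+1}e^{-d^2/2n},$$
where the last step is Hoeffding's inequality. ∎

*Proof of Theorem 1.2.* A protocol of cost $c$ for $\mathrm{Search}(F)\circ\mathrm{NEQ}_1$ partitions $A$ into at most $2^c$ rectangles of the kind in Lemma 3.1. Subadditivity of rank gives $2^{c+1}\ge e^{d^2/2n}$. ∎

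For example, the pebbling formula of a graph has degree equal to the reversible pebbling price of the graph over every field [dRMN+20]. That price is $\Omega(n/\log n)$ for the bounded-degree graphs of [PTC77]. So these formulas need $\Omega(n/\log^2 n)$ communication already with one-bit equality.

## 4 Separating Parity Decision Trees from Communication

Theorem 1.1 follows from the next statement.

**Theorem 4.1.** *For every power of two $r\ge4$ there is an unsatisfiable 5-CNF $F_r$, with between $2^r$ and $2^{8r}$ variables, such that $\mathrm{PDT}(F_r)\ge2^r-1$ and $\mathsf P^{cc}(\mathrm{Search}(F_r)\circ\mathrm{NEQ}_q)=O(r^2(q+r))$ for every $q$.*

Let $\mathcal A$ be the family of all $(2r-1)$-element subsets of $[6r]$. For $A\in\mathcal A$ define the subcube
$$\sigma_A=\{w\in\{0,1\}^{\mathcal A}: w_A=1,\text{ and } w_B=0\text{ for all }B\neq A\text{ with }|A\cap B|\ne r-1\}.$$

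Take a complete binary tree of height $r$. Each internal node $v$ has a pool of variables $z_v=(z_{v,B})_{B\in\mathcal A}$. A leaf $\ell$ has the following *claims*, each of which is a conjunction of literals:

- the claim $z_v=0$, for each ancestor $v$ that has $\ell$ in its left subtree;
- the claim $z_v\in\sigma_A$, for each ancestor $v$ that has $\ell$ in its right subtree and each $A\in\mathcal A$.

Number the claims of $\ell$ as $1,\dots,J$, where $J\le r2^{6r}$. For $0<j<J$ the leaf owns three variables, whose majority we denote by $e_j$. Put $e_0=1$ and $e_J=0$. We say that $\ell$ *makes* claim $j$ if $e_{j-1}=1$ and $e_j=0$.

The formula $F_r$ says that every claim made is true. That is, for each leaf, each $j$, and each literal $\lambda$ of claim $j$, it contains the constraint
$$\neg e_{j-1}\vee e_j\vee\lambda .$$
Majority and its negation are 2-CNFs, so each constraint is a conjunction of at most nine clauses of width at most five. The number of variables is at most $2^{7r}(1+3r)\le2^{8r}$.

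To see that $F_r$ is unsatisfiable, walk down from the root, turning left at $v$ if $z_v\ne0$ and right otherwise. All claims of the leaf reached are false, and it makes at least one.

### 4.1 The Communication Upper Bound

**Lemma 4.2.** $\mathsf P^{cc}(\mathrm{Search}(F_r)\circ\mathrm{NEQ}_q)=O(r^2(q+r))$.

*Proof.* At a node $v$, let $\delta_B=x_{v,B}-y_{v,B}\in\mathbb Z$, so that $z_{v,B}=1$ exactly when $\delta_B\ne0$. The players compute the $6r$ integers
$$s_i=\sum_{B\ni i}\delta_B\qquad(i\in[6r])$$
with $O(r(q+r))$ bits. Starting at the root, they move left if some $s_i$ is nonzero and right otherwise. Reaching a leaf costs $O(r^2(q+r))$ bits.

By binary search on $e_0,\dots,e_J$ they find a claim that the leaf makes, at cost $O(rq)$. It remains to find a false literal in this claim. Let $v$ be the node that the claim concerns.

Suppose the claim is $z_v=0$. Then the players turned left at $v$, so some $s_i$ is nonzero. Observation 2.1 yields $B$ with $z_{v,B}=1$.

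Suppose the claim is $z_v\in\sigma_A$. Then all $s_i$ vanish at $v$. Therefore $\sum_B|A\cap B|\,\delta_B=\sum_{i\in A}s_i=0$ and $(2r-1)\sum_B\delta_B=\sum_is_i=0$. Combining these gives
$$\sum_{B\neq A}\big(|A\cap B|-(r-1)\big)\,\delta_B=-r\,\delta_A .$$
If $\delta_A=0$, the literal $z_{v,A}$ is false. Otherwise Observation 2.1 yields $B\ne A$ with $|A\cap B|\ne r-1$ and $z_{v,B}=1$, so the literal $\neg z_{v,B}$ of the claim is false.

Either search costs $O(r(q+r))$ bits. The players then read the variables of the violated constraint and output a falsified clause. ∎

### 4.2 The Parity Decision Tree Lower Bound

We first show that a few parities cannot distinguish $0$ from all the subcubes $\sigma_A$. The proof combines the Frankl–Wilson matrix with Haemers's rank bound [Hae79], as in [LS09].

**Lemma 4.3.** *Every linear subspace $W\subseteq\mathbb F_2^{\mathcal A}$ of codimension less than $2^r$ meets some $\sigma_A$.*

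*Proof.* Suppose $W$ meets none of them. Let $\Gamma(A)=\{B:|A\cap B|=r-1\}$, and let $V_A$ be the space of vectors supported on $\{A\}\cup\Gamma(A)$. Then $\sigma_A=\{w\in V_A:w_A=1\}$, so the coordinate $w_A$ vanishes on $W\cap V_A$. Since $(W\cap V_A)^\perp=W^\perp+V_A^\perp$, there is a vector in $W^\perp$ that is $1$ at $A$ and $0$ on $\Gamma(A)$. Let $M$ be the matrix with these vectors as rows. Its rank is at most the codimension of $W$.

Define a second matrix over $\mathbb F_2$ by
$$N(A,B)=\binom{|A\cap B|}{r-1}=\sum_{|T|=r-1}[T\subseteq A]\,[T\subseteq B].$$
Its rank is at most $\binom{6r}{r-1}$. As $r$ is a power of two, Lucas's theorem shows that $N(A,B)=1$ exactly when $|A\cap B|\in\{r-1,2r-1\}$, that is, when $B\in\{A\}\cup\Gamma(A)$.

The entrywise product of $M$ and $N$ is thus the identity matrix. The rank of an entrywise product is at most the product of the ranks, so
$$\operatorname{codim}W\ \ge\ \binom{6r}{2r-1}\Big/\binom{6r}{r-1}=\prod_{i=r}^{2r-1}\frac{6r-i+1}{i}\ \ge\ 2^r .$$
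This contradicts the hypothesis. ∎

The adversary below absorbs parity queries into the majority triples, following the stifling technique of [CMSS23, BK23].

**Lemma 4.4.** $\mathrm{PDT}(F_r)\ge2^r-1$.

*Proof.* Suppose a parity decision tree of depth at most $2^r-2$ solves the problem. The adversary maintains the following data.

- A set of *settled* leaves, initially empty. Each has a chosen claim and one *pivot* variable. Its other variables are fixed so that it makes the chosen claim and no other, whatever the value of the pivot. This is possible because two variables of a triple determine its majority.
- For each pivot, an affine function of the *free* variables, which are the pool variables and the variables of unsettled leaves. An input is *admissible* if it respects the fixed values and every pivot equals its function.
- An assignment $\zeta$ to all pools, initially $0$, and a list $\Lambda$ of linear forms in the pool variables, initially empty.

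There are two invariants.

1. Every admissible input whose pools agree with $\zeta$ on all forms of $\Lambda$ is consistent with the answers given so far.
2. The assignment $\zeta$ satisfies the chosen claim of every settled leaf.

*Choosing a claim.* Let $\ell$ be an unsettled leaf, and assume that it is not the only one. Let $v$ be its lowest ancestor whose other subtree contains an unsettled leaf. Once $\ell$ is settled, the subtree of $v$ containing $\ell$ is completely settled, so this rule never selects $v$ again. We change $\zeta_v$ only when $v$ is selected. Hence $\zeta_v=0$ at this moment, and it will not change afterwards.

If $\ell$ is on the left of $v$, choose the claim $z_v=0$. Otherwise, restrict the forms of $\Lambda$ to the pool of $v$ by setting all other pools to $0$. There will always be fewer than $2^r$ forms, so by Lemma 4.3 their common kernel contains some $w\in\sigma_A$. Set $\zeta_v=w$ and choose the claim $z_v\in\sigma_A$. No form of $\Lambda$ changes its value at $\zeta$, so both invariants are preserved.

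*Answering a query.* On admissible inputs the query equals an affine function $f$ of the free variables. If $f$ involves only pool variables, answer $f(\zeta)$ and add the linear part of $f$ to $\Lambda$.

Otherwise $f$ involves a variable $\xi$ of an unsettled leaf $\ell$. Answer $0$, choose a claim for $\ell$, and settle $\ell$ with pivot $\xi$. After fixing the other variables of $\ell$, solve $f=0$ for $\xi$, and substitute into the functions of the earlier pivots. The new admissible inputs are old admissible inputs that satisfy $f=0$, so the first invariant holds.

*The output.* Each query settles at most one leaf and adds at most one form. When the tree outputs a clause, belonging to a leaf $\ell$, at least two leaves are unsettled. If $\ell$ is one of them, settle it too, with any pivot and a constant function. Now take an admissible input whose pools equal $\zeta$. It is consistent with all answers, and it satisfies every clause of $\ell$. So the tree errs. ∎

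This completes the proof of Theorem 4.1.

## 5 Separating Nullstellensatz Degree from Communication

We prove the following parametrized form of Theorem 1.3.

**Theorem 5.1.** *For all $r\ge1$ and $0\le s\le r$ there is an unsatisfiable CNF $G_{r,s}$, with $O(r2^{r+s})$ variables, $2^{O(r)}$ clauses and width $O(r)$, such that $\mathsf{NS}_{\mathbb F}(G_{r,s})\ge2^r$ over every field and $\mathsf P^{cc}(\mathrm{Search}(G_{r,s})\circ\mathrm{IND}_2)=O(2^{r-s}r^2)$.*

*Proof of Theorem 1.3.* Let $r=\lceil\log d\rceil$, and let $Cr2^{r+s}$ bound the number of variables. Choose the largest $s\le r$ with $Cr2^{r+s}\le n$. It exists because $d\le n/\log^2n$ and $n$ is large. Either $s=r$, and the cost is $O(\log^2n)$, or $2^{r-s}=O(rd^2/n)$, and the cost is $O((d^2/n)\log^3n)$. ∎

We again use a complete binary tree of height $r$, with the leaves at height $0$. An internal node of height $h$ is *low* if $h\le s$ and *high* otherwise. For a low node $v$ of height $h$ put
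$$t=2^{h-1},\qquad P=64t^2,$$
and give $v$ a pool $z_{v,1},\dots,z_{v,P}$. High nodes have no pool. Pools near the leaves are small, which is what makes the final bound tight.

Each leaf owns a *block* of variables. The block encodes in binary a number $\eta$ of $\lceil\log(r+1)\rceil$ bits, and numbers $b_1,\dots,b_{2^s}$ of $2s+5$ bits each. The leaf *picks* its ancestor at height $\eta$. Relative to a low ancestor with parameters $t$ and $P$, we write
$$a_0=0,\qquad a_i=\min(b_i,P+1)\quad(1\le i\le t),\qquad a_{t+1}=P+1 .$$

The constraints are as follows.

- **(C0)** For each leaf, $1\le\eta\le r$.
- **(C1)** For each high node $v$ and each pair of leaves on opposite sides of $v$, the two leaves do not both pick $v$.
- **(C2)** For each low node $v$, each leaf on its left, and each $p\in[P]$: if the leaf picks $v$, then $z_{v,p}=0$.
- **(C3)** For each low node $v$, each leaf on its right, each $0\le i\le t$, and each $p\in[P]$: if the leaf picks $v$, then $a_i\le a_{i+1}$, and $z_{v,p}=1$ whenever $a_i<p<a_{i+1}$.

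Thus a leaf on the right claims that the pool has at most $t$ zeros, and it lists their possible positions.

Each constraint involves $O(r)$ variables, and $G_{r,s}$ has one clause for each assignment to these variables that violates it. The pools have $\sum_{h\le s}2^{r-h}4^{h+2}=O(2^{r+s})$ variables in total, and the blocks have $O(r2^{r+s})$. The protocol below finds a falsified clause on every input, so the formula is unsatisfiable.

### 5.1 The Communication Upper Bound

Fix a low node and drop it from the notation. A *tally for $c\in\{0,1\}$* consists of vectors $\alpha,\beta\in\{-2,\dots,2\}^P$, known to Alice and Bob respectively, such that $w=\alpha+\beta$ satisfies
$$w_p\le1,\qquad\text{and}\qquad w_p=1\ \Rightarrow\ z_p=c$$
for all $p$. Its *total* is $\sum_pw_p$.

**Lemma 5.2.** *With $O(\log P)$ bits the players can obtain either a tally for $1$ with total at least $1$, or a tally for $0$ with total at least $t+2$.*

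*Proof.* Alice holds bits $x_p$ and Bob holds pairs $y_p=(y_{p,0},y_{p,1})$. If some pair is $11$, take $\alpha=0$ and let $\beta$ indicate these pairs. If at least $t+2$ pairs are $00$, do the same with those. Bob announces which case holds, if any.

Otherwise let $E_p\in\{0,1\}$ indicate that $y_p=00$, so $\sum_pE_p\le t+1$. If $E_p=0$ then $z_p=x_p\oplus y_{p,0}$, and if $E_p=1$ then $z_p=0$.

Since $P$ is a power of two, there is a Hadamard matrix of order $P$. By Parseval's identity some row $u\in\{\pm1\}^P$ of it, possibly negated, satisfies
$$\sum_pu_p(2x_p-1)\ge\sqrt P=8t .$$
Alice sends the name of $u$. Put
$$w^1_p=u_p(x_p-y_{p,0})-E_p,\qquad w^0_p=u_p(x_p+y_{p,0}-1).$$
If $w^1_p=1$, then $E_p=0$ and $x_p\ne y_{p,0}$, so $z_p=1$. If $w^0_p=1$, then $x_p=y_{p,0}$, so $z_p=0$. These are therefore tallies for $1$ and for $0$. Their totals add up to at least $8t-(t+1)\ge t+2$, so one of them is large enough. The players compute both totals. ∎

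**Lemma 5.3.** $\mathsf P^{cc}(\mathrm{Search}(G_{r,s})\circ\mathrm{IND}_2)=O(2^{r-s}r^2)$.

*Proof.* We describe a recursive procedure. Called at a node $v$, it either finds a violated constraint, which ends the protocol, or returns a leaf below $v$ that picks a proper ancestor of $v$. At the root only the first outcome is possible. Reading one variable costs two bits.

At a leaf, the players read $\eta$ and check (C0).

At a high node $v$, they call the procedure on both children. If both returned leaves pick $v$, then (C1) is violated. Otherwise they return a leaf that picks a higher node.

At a low node $v$, they apply Lemma 5.2. They call the procedure on the left child if they hold a tally for $1$, and on the right child if they hold a tally for $0$. If the returned leaf picks a node above $v$, they return it. Otherwise it picks $v$, and there are two cases.

If the leaf is on the left, Observation 2.1 gives $p$ with $w_p=1$. Then $z_{v,p}=1$, violating (C2).

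If the leaf is on the right, define
$$W(a)=\sum_{1\le p\le\min(a,P)}w_p,\qquad \psi(i)=W(a_i)-i .$$
Then $\psi(0)=0$ and $\psi(t+1)\ge1$, and each value of $\psi$ can be computed with $O(r)$ bits. Binary search finds $i$ with $\psi(i)\le0<\psi(i+1)$, so that $W(a_{i+1})-W(a_i)\ge2$.

If $a_{i+1}<a_i$, then (C3) is violated. Otherwise, since every $w_p$ is at most $1$, the sum of $w_p$ over $a_i<p<a_{i+1}$ is positive. Observation 2.1 gives such a $p$ with $w_p=1$. Then $z_{v,p}=0$, again violating (C3).

There are at most $2^{r-s}$ calls at height $s$. Each follows one path and spends $O(r)$ bits per node. The final searches, and reading the violated constraint, happen once and cost $O(r^2)$ bits. ∎

### 5.2 The Degree Lower Bound

For $Q\subseteq[P]$, let $z^Q\in\{0,1\}^P$ be the vector whose zeros are exactly the positions in $Q$. Polynomials of low degree cannot distinguish $0$ from a suitable signed combination of these vectors.

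**Lemma 5.4.** *There are integers $c_Q$, indexed by the sets $Q\subseteq[P]$ with $|Q|\le t$, such that $\sum_Qc_Q\,\varphi(z^Q)=\varphi(0)$ for every multilinear polynomial $\varphi$ of degree at most $t$.*

*Proof.* Write $\varphi=\sum_{|T|\le t}\varphi_T\prod_{p\in T}(1-z_p)$. Then $\varphi(0)=\sum_T\varphi_T$. Möbius inversion gives $\varphi_T=\sum_{Q\subseteq T}(-1)^{|T\setminus Q|}\varphi(z^Q)$. Substitute the second identity into the first. ∎

Note that $\sum_Qc_Q=1$, by taking $\varphi=1$.

We now build an integer-valued design. Consider a node $v$ of height $h\ge1$.

- Let $\lambda$ be the block value with $\eta=h$ and all $b_i=0$.
- If $v$ is low and $|Q|\le t$, let $\rho_Q$ be the block value with $\eta=h$ in which $b_1,\dots,b_t$ consist of zeros followed by the elements of $Q$ in increasing order, and the remaining $b_i$ are zero. A leaf on the right with value $\rho_Q$ satisfies (C3) when $z_v=z^Q$.
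- If $v$ is high, treat its pool as empty and use only $Q=\emptyset$, with $c_\emptyset=1$ and $\rho_\emptyset=\lambda$.

For each node $v$ and each block value $\omega$, we define a function $D_v^\omega$ on assignments to the blocks and pools in the subtree of $v$. Write $[\,\cdot\,]$ for the indicator of a single assignment. For a leaf, $D_v^\omega=[\omega]$. For a node with left child $L$ and right child $R$,
$$D_v^\omega\;=\;D_L^{\lambda}\otimes D_R^{\omega}\otimes[0]\;+\;\sum_Qc_Q\,D_L^{\omega}\otimes D_R^{\rho_Q}\otimes[z^Q]\;-\;D_L^{\omega}\otimes D_R^{\omega}\otimes[0],\tag{5.1}$$
where the last factor of each term refers to the pool of $v$. By induction, the values of $D_v^\omega$ sum to $1+1-1=1$.

**Lemma 5.5.** *Let $v$ have height $h$.*

1. *In every assignment in the support of $D_v^\omega$, each leaf either has the value $\omega$ or picks a node in the subtree of $v$. If the number $\eta$ of $\omega$ is not in $\{1,\dots,h\}$, the assignment also satisfies (C1)–(C3) for all nodes of that subtree.*
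2. *If $\pi$ is a subcube of codimension less than $2^h$, then $D_v^\omega(\pi)$ does not depend on $\omega$.*

*Proof.* We use induction on $h$. For $h=0$ the first part is immediate, and in the second $\pi$ is the whole cube.

For the first part, every leaf in a term of (5.1) picks a node strictly below $v$ or has one of the values $\lambda,\rho_Q,\omega$. Under the hypothesis on $\omega$, none of these values has $\eta\in\{1,\dots,h-1\}$. So the constraints of nodes below $v$ hold by induction. As for $v$ itself:

- in the first term, only leaves on the left pick $v$, and the pool is $0$;
- in the second, only leaves on the right pick $v$, all with value $\rho_Q$, and the pool is $z^Q$;
- in the third, no leaf picks $v$.

In each case the constraints of $v$ hold.

For the second part, write $\pi=\pi_L\times\pi_R\times\pi_v$, and let $\varphi$ be the indicator of the pool factor $\pi_v$.

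Suppose $\pi_L$ has codimension less than $2^{h-1}$. By induction, $\gamma=D_L^\omega(\pi_L)$ is the same for all $\omega$. The first and third terms of (5.1) cancel, leaving
$$D_v^\omega(\pi)=\gamma\sum_Qc_Q\,D_R^{\rho_Q}(\pi_R)\,\varphi(z^Q),$$
which does not involve $\omega$.

Otherwise both $\pi_R$ and $\pi_v$ have codimension less than $2^{h-1}$. Now $\gamma'=D_R^\omega(\pi_R)$ is the same for all $\omega$. Moreover $\sum_Qc_Q\varphi(z^Q)=\varphi(0)$, by Lemma 5.4 if $v$ is low and trivially if $v$ is high. The second and third terms cancel, leaving
$$D_v^\omega(\pi)=D_L^\lambda(\pi_L)\,\gamma'\,\varphi(0),$$
which again does not involve $\omega$. ∎

*Proof of Theorem 5.1.* The upper bound is Lemma 5.3. For the lower bound, let $\bot$ be the all-zero block value and put $D=D_{\mathrm{root}}^{\bot}$. We check that $D$ is a $(2^r-1)$-design over every field. Its values are integers that sum to $1$.

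Let $\pi$ be a subcube of codimension less than $2^r$ on which a clause $C$ is false. By the first part of Lemma 5.5, assignments in the support of $D$ satisfy all clauses except those that forbid $\eta=0$. If $C$ is not such a clause, then $D(\pi)=0$.

If $C$ is such a clause, take a block value $\omega$ with $\eta=1$. The second part of the lemma gives $D(\pi)=D^\omega_{\mathrm{root}}(\pi)$. By the first part, no leaf has $\eta=0$ anywhere in the support of $D^\omega_{\mathrm{root}}$. So $D(\pi)=0$ here as well, and Lemma 2.2 gives $\mathsf{NS}_{\mathbb F}(G_{r,s})\ge2^r$. ∎

## 6 Concluding Remarks

We have shown that equality gadgets do not lift parity decision tree depth, even for formulas of constant width. We have also shown that one-bit equality lifts Nullstellensatz degree $d$ over $\mathbb F_2$ to about $d^2/n$ bits and no further. These results mark the limits of a method. They give no new non-monotone circuit lower bound, and they do not decide which constant-size gadgets lift in general.

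Theorem 1.3 rules out deriving the bounds of [EIRS01, HW93] from a general one-bit version of the theorem in [dRMN+20]. However, our formulas are not pebbling formulas. It remains open whether every pebbling formula composed with one-bit equality needs communication proportional to the reversible pebbling price.

The test in Lemma 5.2 relies on Alice having only two values per coordinate. Does Nullstellensatz degree lift with two-bit equality, with no dependence on the number of variables? Does the index gadget with three entries lift decision tree depth?

Finally, we still lack a query measure that characterizes communication with the equality gadget. The test in Section 4 is a linear index code in disguise, and other index codes may yield further tests. A characterization would have to account for these.

## References

- [BGIP01] S. Buss, D. Grigoriev, R. Impagliazzo, T. Pitassi. Linear gaps between degrees for the polynomial calculus modulo distinct primes. *JCSS*, 2001.
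- [BK23] P. Beame, S. Koroth. On disperser/lifting properties of the index and inner-product functions. *ITCS*, 2023.
- [Bus98] S. Buss. Lower bounds on Nullstellensatz proofs via designs. *Proof Complexity and Feasible Arithmetics*, 1998.
- [CFK+21] A. Chattopadhyay, Y. Filmus, S. Koroth, O. Meir, T. Pitassi. Query-to-communication lifting using low-discrepancy gadgets. *SIAM J. Comput.*, 2021.
- [CLP17] E. Croot, V. Lev, P. Pach. Progression-free sets in $\mathbb Z_4^n$ are exponentially small. *Ann. of Math.*, 2017.
- [CMSS23] A. Chattopadhyay, N. Mande, S. Sanyal, S. Sherif. Lifting to parity decision trees via stifling. *ITCS*, 2023.
- [DE19] Z. Dvir, B. Edelman. Matrix rigidity and the Croot–Lev–Pach lemma. *Theory of Computing*, 2019.
- [dRMN+20] S. F. de Rezende, O. Meir, J. Nordström, T. Pitassi, R. Robere, M. Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. *FOCS*, 2020.
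- [EIRS01] J. Edmonds, R. Impagliazzo, S. Rudich, J. Sgall. Communication complexity towards lower bounds on circuit depth. *Comput. Complexity*, 2001.
- [FW81] P. Frankl, R. Wilson. Intersection theorems with geometric consequences. *Combinatorica*, 1981.
- [GPW15] M. Göös, T. Pitassi, T. Watson. Deterministic communication vs. partition number. *FOCS*, 2015.
- [Hae79] W. Haemers. On some problems of Lovász concerning the Shannon capacity of a graph. *IEEE Trans. Inf. Theory*, 1979.
- [HHL18] H. Hatami, K. Hosseini, S. Lovett. Structure of protocols for XOR functions. *SIAM J. Comput.*, 2018.
- [HW93] J. Håstad, A. Wigderson. Composition of the universal relation. *Advances in Computational Complexity Theory*, 1993.
- [KRW95] M. Karchmer, R. Raz, A. Wigderson. Super-logarithmic depth lower bounds via the direct sum in communication complexity. *Comput. Complexity*, 1995.
- [LM19] B. Loff, S. Mukhopadhyay. Lifting theorems for equality. *STACS*, 2019.
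- [LS09] E. Lubetzky, U. Stav. Nonlinear index coding outperforming the linear optimum. *IEEE Trans. Inf. Theory*, 2009.
- [Pab26] C. Pabbaraju. Optimal unambiguous DNFs and Alon–Saks–Seymour. arXiv:2608.02533, 2026.
- [PR18] T. Pitassi, R. Robere. Lifting Nullstellensatz to monotone span programs over any field. *STOC*, 2018.
- [PS24] V. Podolskii, D. Sluch. One-way communication complexity of partial XOR functions. *ICALP*, 2024.
- [PTC77] W. Paul, R. Tarjan, J. Celoni. Space bounds for a game on graphs. *Math. Systems Theory*, 1977.
- [Raz90] A. Razborov. Applications of matrix methods to the theory of lower bounds in computational complexity. *Combinatorica*, 1990.
- [RM99] R. Raz, P. McKenzie. Separation of the monotone NC hierarchy. *Combinatorica*, 1999.
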